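# Hovey's theorem on monoids by a retract argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovey proved that the monoids in any cofibrantly generated symmetric monoidal model category form what is now called a semi-model category. The known proofs rest on an explicit filtration of pushouts of free maps of monoids. We give a proof that computes no such pushout. A cofibration of monoids with cofibrant source is a retract of a cofibration of modules, and the retraction comes from a single lift against an endomorphism monoid. The same lemma proves the Schwede–Shipley theorem on monoids.

## 1. Introduction

Let $\mathcal C$ be a cofibrantly generated model category with a closed monoidal structure $\otimes$ and unit $S$. The *pushout-product axiom* says that for cofibrations $g\colon K\to L$ and $g'\colon K'\to L'$, the map
$$g\,\square\, g'\colon (K\otimes L')\amalg_{K\otimes K'}(L\otimes K')\to L\otimes L'$$
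is a cofibration, and is trivial if $g$ or $g'$ is. A *monoidal model category* satisfies this axiom and a unit axiom, which we will not need.

A map of monoids, modules or algebras is a *weak equivalence* or *fibration* if it is one in $\mathcal C$. It is a *cofibration* if it has the left lifting property against the trivial fibrations of its own category.

The main theorem of Hovey's paper is the following.

**Theorem 1** ([Ho98, Theorem 3.3]). *Let $\mathcal C$ be a cofibrantly generated symmetric monoidal model category. Let $A$ be either $S$ or a commutative monoid that is cofibrant in $\mathcal C$. Then the following hold in the category of $A$-algebras.*

1. *All small limits and colimits exist, and the two-out-of-three and retract axioms hold.*
2. *Cofibrations have the left lifting property against trivial fibrations. Trivial cofibrations whose source is cofibrant in $A\text{-mod}$ have the left lifting property against fibrations.*
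3. *Every map whose source is cofibrant in $A\text{-mod}$ factors functorially as a cofibration followed by a trivial fibration, and also as a trivial cofibration followed by a fibration.*
4. *Cofibrations whose source is cofibrant in $A\text{-mod}$ are cofibrations in $A\text{-mod}$. Fibrations and trivial fibrations are closed under pullback.*

The theorem assumes neither the monoid axiom nor a cofibrant unit, and it assumes no smallness beyond cofibrant generation. Hovey's results on the homotopy category of algebras [Ho98, Theorems 3.4–3.6] are built on it.

### Previous proofs

The difficulty is that pushouts of monoids are not computed in $\mathcal C$. Hovey deals with this by quoting a construction of Schwede and Shipley [SS, proof of Lemma 6.2; Lemma 5.2 in the arXiv version]. They describe the pushout $P$ of a free map $TK\to TL$ along $TK\to X$ in four steps:

- build a sequence $X=P_0\to P_1\to\cdots$ by attaching $(X\otimes L)^{\otimes n}\otimes X$ along the colimit of a punctured $n$-cube;
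- construct compatible products $P_m\otimes P_n\to P_{m+n}$;
- verify the monoid axioms and the universal property for the colimit;
- identify the maps being attached with iterated pushout products, tensored with powers of $X$.

Later treatments extend this analysis to operads and polynomial monads [Sp, Ha, Mu, WY, BB]; see in particular [BB, Theorem 3.1] for monoids. Every proof of Theorem 1 that I know uses a filtration of this kind.

Quillen's path-object argument avoids the filtration (see [BM, 2.6]). However, it needs a fibrant replacement functor and path objects for monoids to be given in advance, and it does not give the first assertion of (4).

### What is new

We replace the four steps by the following argument. Let $f\colon X\to Y$ be a cofibration of monoids, with $X$ cofibrant in $\mathcal C$. Factor $f$ in *left $X$-modules* as a cofibration $X\to E$ followed by a trivial fibration $E\to Y$. The lifting property of $f$ extends the action of $X$ on $E$ to an action of $Y$, compatibly with $E\to Y$. Then $y\mapsto y\cdot 1$ exhibits $f$ as a retract of $X\to E$.

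This argument uses neither the symmetry nor pushout products, so it proves a more general statement.

**Theorem 2.** *Let $\mathcal C$ be a cofibrantly generated model category with a monoidal structure, not necessarily symmetric, in which all functors $Z\otimes-$ and $-\otimes Z$ have right adjoints. Assume:*

> **(H)** *If $Z$ is cofibrant, then $Z\otimes-$ and $-\otimes Z$ preserve cofibrations and trivial cofibrations.*

*Then the category of monoids in $\mathcal C$ satisfies (1)–(4), with $\mathcal C$ in place of $A\text{-mod}$.*

The argument has two known ingredients. Lifting an action along a trivial fibration, by means of the endomorphism object of that map, is the method of Berger and Moerdijk [BM, Theorem 3.5(b)]; see also Rezk [Re]. Studying a presented monoid by making it act on something and evaluating at $1$ is van der Waerden's trick for free products [vdW]. It also underlies Kelly's treatment of free monoids [Ke]. The new step, to my knowledge, is to apply these ideas to a module factorization of $f$ itself.

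Section 2 recalls standard facts, and Section 3 contains the key argument. Sections 4 and 5 deduce Theorems 2 and 1. Section 6 is a further application. No result of [Ho98] or [SS] is used.

## 2. Standard facts

In Sections 2–4, $\mathcal C$ is as in Theorem 2. We suppress associativity and unit isomorphisms, and write $[E,-]$ for the right adjoint of $-\otimes E$. The object $[E,E]$ is a monoid under composition. A left action of a monoid $X$ on $E$ is the same as a monoid map $X\to[E,E]$.

Let $I$ and $J$ be the generating sets of $\mathcal C$. To treat both factorizations at once, let $(G,\mathcal L,\mathcal R)$ denote either
$$(I,\ \text{cofibrations},\ \text{trivial fibrations})\quad\text{or}\quad(J,\ \text{trivial cofibrations},\ \text{fibrations}).$$
We say that a map of monoids or modules *lies in* $\mathcal L$ or $\mathcal R$ if its underlying map in $\mathcal C$ does. Any class defined by a left lifting property is closed under coproducts, pushouts, transfinite composition and retracts. The *retract argument* says that if $f=pj$ and $f$ has the left lifting property against $p$, then $f$ is a retract of $j$.

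**Limits and colimits.** For a monoid $X$, limits and colimits of left $X$-modules are computed in $\mathcal C$. The free module functor is $X\otimes-$.

The free monoid functor is $TK=\coprod_{n\ge0}K^{\otimes n}$. Limits of monoids are computed in $\mathcal C$. So are filtered colimits and reflexive coequalizers, because each functor $Z\mapsto Z^{\otimes n}$ preserves them. The coproduct of monoids $X_k$ is the usual reflexive coequalizer of $T(\coprod TX_k)\rightrightarrows T(\coprod X_k)$ [Li]. Hence the category of monoids is bicomplete. We will use nothing about pushouts of monoids beyond their existence.

**The small object argument** (see [Ho99, §2.1]). By cofibrant generation, we may fix a limit ordinal $\lambda$ such that, for each domain $K$ of a map in $G$, the functor $\mathcal C(K,-)$ preserves colimits of $\lambda$-sequences of maps in $\mathcal L$.

Work either in monoids or in left modules over a monoid, and let $F$ be the free functor. Quillen's construction factors any map $X\to Y$, functorially, as
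$$X=X_0\to X_1\to\cdots\to X_\lambda\xrightarrow{\ p\ }Y .$$
Here $X_{\beta+1}$ is obtained from $X_\beta$ by attaching one copy of $Fg$ for each $g\in G$ and each commutative square from $Fg$ to $X_\beta\to Y$. At limit ordinals one takes colimits.

> **(SO)** If every $X_\beta\to X_{\beta+1}$ lies in $\mathcal L$, then $X\to X_\lambda$ lies in $\mathcal L$ and $p$ lies in $\mathcal R$.

Indeed, the colimits at limit ordinals are computed in $\mathcal C$, which gives the first claim. By the choice of $\lambda$, every map $K\to X_\lambda$ factors through some $X_\beta$. So every lifting problem of a map in $G$ against $p$ is solved at some stage $\beta+1$, which gives the second.

## 3. The key argument

Let $\mathcal L_{\mathrm{mon}}$ be the class of monoid maps that have the left lifting property, in the category of monoids, against all monoid maps lying in $\mathcal R$. For $G=I$ this is the class of cofibrations of monoids. For $G=J$ it is contained in that class.

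**Lemma 3.** *Let $f\colon X\to Y$ belong to $\mathcal L_{\mathrm{mon}}$, and let*
$$X\xrightarrow{\ i\ }E\xrightarrow{\ p\ }Y$$
*be a factorization of $f$ in left $X$-modules. If $[E,p]\colon[E,E]\to[E,Y]$ lies in $\mathcal R$, then $f$ is a retract of $i$ in $\mathcal C$.*

*Proof.* Write $\mu$ for the multiplication of $Y$, write $\eta_X,\eta_Y$ for the units, and let $\alpha\colon X\otimes E\to E$ be the action. Form the pullback
$$W=[E,E]\times_{[E,Y]}Y,$$
where $Y\to[E,Y]$ is adjoint to $\mu\circ(Y\otimes p)$. A map $Z\to W$ is then a pair $(a\colon Z\otimes E\to E,\ y\colon Z\to Y)$ such that
$$p\circ a=\mu\circ(y\otimes p).\tag{$*$}$$
In sets, $W$ consists of the pairs $(\varphi,y)$ with $p(\varphi(e))=y\cdot p(e)$ for all $e\in E$.

The subobject $W$ of $[E,E]\times Y$ is a submonoid. Indeed, the unit $(1_E,\eta_Y)$ satisfies $(*)$. If $(a,y)$ and $(a',y')$ satisfy $(*)$, then so does their product $\big(a\circ(Z\otimes a'),\ \mu\circ(y\otimes y')\big)$, since
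$$p\,a\,(Z\otimes a')=\mu\,(y\otimes pa')=\mu\,\big(y\otimes\mu(y'\otimes p)\big)=\mu\,\big(\mu(y\otimes y')\otimes p\big).$$
So the projection $q\colon W\to Y$ is a monoid map. It lies in $\mathcal R$ because it is a pullback of $[E,p]$.

Since $p$ is $X$-linear, the pair $(\alpha,f)$ satisfies $(*)$. This gives a commutative square of monoids
$$\begin{array}{ccc}
X&\xrightarrow{\ (\alpha,f)\ }&W\\
{\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle q}\\
Y&\xrightarrow{\ \ 1_Y\ \ }&Y.
\end{array}$$
As $f\in\mathcal L_{\mathrm{mon}}$, the square has a lift $(a,1_Y)\colon Y\to W$. Thus $a\colon Y\otimes E\to E$ satisfies
$$a\circ(f\otimes E)=\alpha,\qquad p\circ a=\mu\circ(Y\otimes p).$$

Put $r=a\circ(Y\otimes i\eta_X)\colon Y\to E$. Since $i$ is $X$-linear and $pi\eta_X=\eta_Y$, we have
$$rf=\alpha\circ(X\otimes i\eta_X)=i,\qquad pr=\mu\circ(Y\otimes\eta_Y)=1_Y .$$
Together with $pi=f$, these equations say that $f$ is a retract of $i$. ∎

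**Proposition 4.** *If $f\colon X\to Y$ belongs to $\mathcal L_{\mathrm{mon}}$ and $X$ is cofibrant in $\mathcal C$, then $f$ lies in $\mathcal L$.*

*Proof.* By (H), the free module maps $X\otimes g$, for $g\in G$, lie in $\mathcal L$. Colimits of modules are computed in $\mathcal C$, so (SO) factors $f$ in left $X$-modules as
$$X\xrightarrow{\ i\ }E\xrightarrow{\ p\ }Y,\qquad i\in\mathcal L,\quad p\in\mathcal R.$$
In particular $E$ is cofibrant in $\mathcal C$. By (H) again, $-\otimes E$ preserves $\mathcal L$, so its right adjoint preserves $\mathcal R$. Hence $[E,p]\in\mathcal R$. By Lemma 3, $f$ is a retract of $i$, and so lies in $\mathcal L$. ∎

## 4. Proof of Theorem 2

Bicompleteness was recalled in Section 2. The rest of (1), the first half of (2) and the second half of (4) are immediate from the definitions. The first half of (4) is Proposition 4 for $G=I$.

*Factorizations.* Let $f\colon X\to Y$ be a monoid map with $X$ cofibrant in $\mathcal C$. Apply Quillen's construction in the category of monoids. By adjunction, $Tg\in\mathcal L_{\mathrm{mon}}$ for each $g\in G$. Hence all the maps $X_\beta\to X_\gamma$, for $\beta\le\gamma\le\lambda$, belong to $\mathcal L_{\mathrm{mon}}$.

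Proposition 4, applied to $X\to X_\beta$, shows that $X_\beta$ is cofibrant in $\mathcal C$. It therefore also applies to $X_\beta\to X_{\beta+1}$, and shows that this map lies in $\mathcal L$. Now (SO) gives a functorial factorization $f=pj$ in which $p$ lies in $\mathcal R$, while $j$ belongs to $\mathcal L_{\mathrm{mon}}$ and lies in $\mathcal L$.

For $G=I$ this is a cofibration followed by a trivial fibration. For $G=J$ it is a trivial cofibration followed by a fibration. This proves (3).

*Lifting.* Suppose in addition that $f$ is a trivial cofibration, and take the factorization $f=pj$ for $G=J$. By two-out-of-three, $p$ is a trivial fibration. So $f$ is a retract of $j$ in the category of monoids. Since $j$ has the left lifting property against fibrations, so does $f$. This proves (2). ∎

## 5. Proof of Theorem 1

The pushout-product axiom, applied with one map equal to $\varnothing\to Z$, gives (H). So the case $A=S$ follows from Theorem 2.

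Now let $A$ be a commutative monoid that is cofibrant in $\mathcal C$. By definition, $A$-algebras are the monoids in the closed symmetric monoidal category $(A\text{-mod},\otimes_A,A)$. It suffices to check that this category satisfies the hypotheses of Theorem 2. The check is standard, and we include it for completeness.

*The model structure.* The maps $A\otimes g$, for $g\in G$, lie in $\mathcal L$. So (SO) factors every module map as $pj$, where $p$ lies in $\mathcal R$, and $j$ lies in $\mathcal L$ and has the left lifting property against module maps lying in $\mathcal R$. These are the two required factorizations. The paragraph "Lifting" above gives the lifting axiom for trivial cofibrations, and the other axioms are immediate.

By the retract argument, every cofibration of modules is a cofibration in $\mathcal C$. The same then holds for trivial cofibrations. By adjunction, the domains of $A\otimes I$ and $A\otimes J$ therefore have the required smallness. So these two sets cofibrantly generate $A\text{-mod}$.

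*Condition (H).* For maps $g\colon K\to L$ and $p\colon E\to B$, write
$$\langle g,p\rangle\colon[L,E]\to[K,E]\times_{[K,B]}[L,B].$$
By adjunction, $c\,\square\,g$ lifts against $p$ if and only if $c$ lifts against $\langle g,p\rangle$. The pushout-product axiom therefore gives:
$$\text{if } g\in\mathcal L\text{ and }p\in\mathcal R,\text{ then }\langle g,p\rangle\text{ is a trivial fibration.}\tag{$**$}$$

Let $M$ be a cofibrant $A$-module. The functor $M\otimes_A-$ preserves colimits, so it suffices to check (H) on the generators $A\otimes g$. It sends $A\otimes g$ to $M\otimes g$.

Let $p$ be a module map lying in $\mathcal R$. Then $\langle g,p\rangle$ is a module map, with $A$ acting through $E$ and $B$. In $A\text{-mod}$, lifting $M\otimes g$ against $p$ is adjoint to lifting $\varnothing\to M$ against $\langle g,p\rangle$. Such a lift exists by $(**)$, since $M$ is cofibrant. As $\otimes_A$ is symmetric, this proves (H). ∎

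## 6. The Schwede–Shipley theorem

Lemma 3 does not assume that $X$ is cofibrant. For that reason it also proves the result for which the filtration was introduced.

Recall the *monoid axiom*: every transfinite composite of pushouts of maps $Z\otimes g$, with $Z$ arbitrary and $g$ a trivial cofibration, is a weak equivalence. We use the original smallness hypothesis of [SS], rather than the weaker one in [Ho98, Theorem 3.1].

**Theorem 5** ([SS, Theorem 4.1(3)], for monoids). *Let $\mathcal C$ be a cofibrantly generated symmetric monoidal model category that satisfies the monoid axiom and in which every object is small. Then the monoids in $\mathcal C$ form a cofibrantly generated model category.*

*Proof.* Since every object is small, the small object argument for $TI$ and $TJ$ applies to all monoid maps. As in Section 4, the model category axioms follow once we show the following: a monoid map $f\colon X\to Y$ with the left lifting property against fibrations is a weak equivalence.

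Consider the set of maps
$$J_X=\{X^{\otimes n}\otimes g\ :\ n\ge0,\ g\in J\}.$$
Apply the small object argument in left $X$-modules to the set $X\otimes J_X$. This factors $f$ as $X\xrightarrow{i}E\xrightarrow{p}Y$.

Since $X\otimes J_X\subseteq J_X$, the map $i$ is a transfinite composite of pushouts in $\mathcal C$ of maps in $J_X$. It is therefore a weak equivalence. The map $p$ has the right lifting property against $J_X$ in $\mathcal C$, so $[X^{\otimes n},p]$ is a fibration for all $n\geq 0$.

By Lemma 3 with $G=J$, it suffices to show that $[E,p]$ is a fibration. This map is the composite
$$[E,E]\xrightarrow{\ \langle i,p\rangle\ }[X,E]\times_{[X,Y]}[E,Y]\longrightarrow[E,Y].$$
The second map is a pullback of the fibration $[X,p]$.

For the first, consider the class of maps $h$ for which $\langle h,p\rangle$ is a fibration. By adjunction and symmetry, it is defined by the left lifting property against the maps $\langle g,p\rangle$ with $g\in J$. It contains $J_X$, by $(**)$ and the isomorphism
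$$\langle X^{\otimes n}\otimes g,\,p\rangle\cong\langle g,\,[X^{\otimes n},p]\rangle.$$
Hence it contains $i$, and $[E,p]$ is a fibration. ∎
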